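\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Weyl functional of hypersurfaces]{Kobayashi's Problem for Hypersurfaces in Nonnegatively Curved 5-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In \cite{Kob}, Kobayashi asked whether the product metric minimizes the Weyl functional on $\mathbb{S}^2\times\mathbb{S}^2$. We prove that it is the unique minimizer among all conformal classes induced by immersions into $5$-manifolds of nonnegative sectional curvature, with no assumption on the Yamabe constant. For hypersurfaces of $\mathbb{S}^5$ we obtain a sharp sphere theorem whose borderline case is the Clifford hypersurface. The inequality involved was previously known for minimal hypersurfaces of constant scalar curvature. The main tool is an anisotropic version of the modified Yamabe metric, which yields a Morse-type inequality for the $\sigma_2$-curvature.
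\end{abstract}

\maketitle

\section{Introduction}

In \cite{Kob}, O. Kobayashi showed that the standard product metric on $\mathbb{S}^2\times\mathbb{S}^2$ is a stable critical point of the Weyl functional, and asked whether it is the absolute minimizer. The answer is positive among conformal classes with nonnegative Yamabe constant \cite{Gur98}, with a nontrivial conformal vector field \cite{Gur99}, or with an almost-K\"ahler representative \cite{LeB15}. In this article we settle the question for the conformal classes of hypersurfaces. We first fix notation and describe the earlier results.

Throughout, $(M^4,g)$ is a closed, connected Riemannian four-manifold. We write $W$ for its Weyl tensor, $R$ for its scalar curvature, $E$ for its trace-free Ricci tensor, and $P=\frac12E+\frac{R}{24}g$ for its Schouten tensor. The norm $\|W\|$ is that of an endomorphism of $\Lambda^2$, so $\|W\|^2=\frac14W_{ijkl}W^{ijkl}$. We have
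\begin{equation}\label{sigma}
\sigma_2(P)=\frac12\left((\tr P)^2-|P|^2\right)=\frac{R^2}{96}-\frac{|E|^2}{8},
\end{equation}
and the Chern--Gauss--Bonnet formula reads
\begin{equation}\label{CGB}
8\pi^2\chi(M)=\int\|W\|^2\,dv+4\int\sigma_2(P)\,dv.
\end{equation}
Both integrals depend only on the conformal class $[g]$, as does the Yamabe constant
\begin{equation}\label{Yamabe}
Y(M,[g])=\inf_{u\not\equiv0}\ \|u\|_{L^4}^{-2}\int\left(6|du|^2+Ru^2\right)dv.
\end{equation}
When $\int\sigma_2(P)\,dv>0$ we follow \cite{CGZ} and set
\[
\beta(M,[g])=\frac{\int\|W\|^2\,dv}{\int\sigma_2(P)\,dv}.
\]
Let $g_{prod}$ be the product of two unit spheres. It has $\int\|W\|^2dv=\frac{64}{3}\pi^2$ and $\beta=8$.

The following consequence of Gursky's work \cite{Gur98} is Theorem C of \cite{CGZ}.

\begin{theorem}\label{Gursky}
Let $M^4$ be oriented with $b_2^+(M)>0$ and $b_2^-(M)>0$. If $Y(M,[g])>0$ and $\int\sigma_2(P)\,dv>0$, then $\beta(M,[g])\geq8$. Equality holds only if $(M,g)$ is conformally equivalent to $(\mathbb{S}^2\times\mathbb{S}^2,g_{prod})$.
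\end{theorem}

The hypothesis on $Y$ cannot simply be dropped: LeBrun \cite{LeB23} found conformal classes with $\beta<8$ on connected sums of many copies of $\mathbb{S}^2\times\mathbb{S}^2$. The same hypothesis appears in the sphere theorem of \cite{CGY03} and in the gap theorems of \cite{CGZ} and \cite{Zh}.

For hypersurfaces the Yamabe constant can be negative in every topological type (see Remark \ref{negative}), and lower bounds for the Weyl functional have been sought by other means. Using Morse theory, Onti and Vlachos \cite{OV} proved that $\int\|W\|^2dv\geq c\,b_2(M)$ for closed hypersurfaces of $\mathbb{R}^5$, with an unspecified constant $c>0$. Recently Dameno and Tyrrell \cite{DT} obtained explicit constants for minimal hypersurfaces. In our normalization their inequalities are as follows.

\begin{theorem}\label{DT}
Let $M^4$ be a closed minimal hypersurface of a space form of curvature $c$.

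(i) If $c=0$ and $W\not\equiv0$, then $\int\|W\|^2dv>\frac{64}{9}\pi^2\chi(M)$.

(ii) If $c=1$, $R$ is constant and $M$ is not totally geodesic, then $\int\|W\|^2dv\geq\frac{16}{3}\pi^2\chi(M)$.
\end{theorem}

Both sides of these inequalities are conformally invariant, while the hypotheses are not. The problem is to decide whether the same bounds hold when the immersion satisfies no equation at all. For $\mathbb{S}^2\times\mathbb{S}^2$, the bound in (ii) is exactly the one Kobayashi asked for.

We say that $[g]$ is of \emph{hypersurface type} if there are a Riemannian manifold $(N^5,h)$ of nonnegative sectional curvature and an immersion $\iota:M\to N$ with $\iota^*h\in[g]$. We do not require $N$ to be complete, or $\iota$ to be two-sided. Examples are given by all hypersurfaces of $\mathbb{R}^5$, $\mathbb{S}^5$, $\mathbb{H}^5$, flat tori, $\mathbb{S}^2\times\mathbb{S}^3$ and $\mathbb{CP}^2\times\mathbb{R}$. Our first result is that for such classes a small Weyl functional forces a positive Yamabe constant.

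\begin{thmA}
Let $[g]$ be of hypersurface type on $M^4$. If
\begin{equation}\label{pinchA}
\int\|W\|^2\,dv<\frac{64}{9}\pi^2\chi(M),
\end{equation}
then $Y(M,[g])>0$.
\end{thmA}

By \eqref{CGB}, condition \eqref{pinchA} says that $\int\sigma_2(P)\,dv>0$ and $\beta<32$. So the assumption $Y>0$ in the gap theorems of \cite{CGZ} and \cite{Zh} for $\mathbb{CP}^2$ and $\mathbb{S}^2\times\mathbb{S}^2$ is automatic for classes of hypersurface type. Likewise, by \cite{CGY03}, if $Y>0$ and $\int\|W\|^2dv<4\pi^2\chi(M)$ then $M$ is diffeomorphic to $\mathbb{S}^4$ or $\mathbb{RP}^4$. Theorem A therefore gives the following statement, which is sharp because of $\mathbb{CP}^2\subset\mathbb{CP}^2\times\mathbb{R}$.

\begin{corollary}
If $[g]$ is of hypersurface type and $\int\|W\|^2dv<4\pi^2\chi(M)$, then $M$ is diffeomorphic to $\mathbb{S}^4$ or $\mathbb{RP}^4$.
\end{corollary}

The next theorem answers Kobayashi's question for hypersurfaces. The one after it treats hypersurfaces of the sphere with no assumption on the intersection form, and determines the extremal immersion.

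\begin{thmB}
Let $M^4$ be oriented with $b_2^+(M)>0$, $b_2^-(M)>0$ and $\chi(M)>0$. Then every conformal class of hypersurface type on $M$ satisfies
\begin{equation}\label{ineqB}
\int\|W\|^2\,dv\geq\frac{16}{3}\pi^2\chi(M),
\end{equation}
with equality if and only if $(M,g)$ is conformally equivalent to $(\mathbb{S}^2\times\mathbb{S}^2,g_{prod})$.
\end{thmB}

\begin{thmC}
Let $M^4$ be oriented with $\chi(M)>0$, and let $\iota:M\to\mathbb{S}^5$ be an immersion whose induced metric satisfies
\begin{equation}\label{pinchC}
\int\|W\|^2\,dv\leq\frac{16}{3}\pi^2\chi(M).
\end{equation}
Then either $M$ is diffeomorphic to $\mathbb{S}^4$, or $\iota$ is an embedding onto a M\"obius image of the Clifford hypersurface $\mathbb{S}^2(1/\sqrt2)\times\mathbb{S}^2(1/\sqrt2)$.
\end{thmC}

Thus the inequality in Theorem \ref{DT}(ii) holds for every closed oriented hypersurface of $\mathbb{S}^5$ not diffeomorphic to $\mathbb{S}^4$. The weak form of the inequality in (i) holds whenever $Y\leq0$, in any ambient space of nonnegative curvature. We make no claim about Kobayashi's question for conformal classes that are not of hypersurface type.

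Our method resembles the idea used in \cite{CGZ} and \cite{Zh}, which goes back to Gursky \cite{Gur00} and enters our proof of Theorem C. One passes to a conformal metric for which a modified scalar curvature is constant, and then reads off the consequences from \eqref{sigma} and \eqref{CGB}. Our equation has, in place of the trace of $P$, a linear function of $P$ that varies from point to point. The outcome is the intrinsic inequality
\begin{equation}\label{morseintro}
\int_M\sigma_2(P)\,dv\leq\int_{\{R<0,\ \sigma_2(P)>0\}}\sigma_2(P)\,dv,
\end{equation}
valid for \emph{every} metric in a conformal class with $Y\leq0$. For a hypersurface, the Gauss equation bounds the right-hand side by the Weyl functional.

Inequality \eqref{morseintro} is modelled on Demailly's holomorphic Morse inequalities \cite{Dem}. Our use of a pointwise Lorentzian inequality follows the work of Buchdahl \cite{Bu} and Lamari \cite{La} on complex surfaces. The equation we solve is an ergodic problem of the kind studied by Lasry and Lions \cite{LL}. Wang and Wei \cite{WW} recently proved integral pinching results for manifolds with $b_1>0$ by locating a zero of the principal eigenvalue along a different family of operators.

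\section{Preliminaries}

This section lists the known results needed for Theorem C and proves two pointwise lemmas.

A four-manifold has positive isotropic curvature if all eigenvalues of $W^+$ and $W^-$ are less than $R/6$. These eigenvalues are at most $\sqrt{2/3}\,\|W^\pm\|$, so it is enough that $R>2\sqrt6\,\|W^\pm\|$ for both signs. Such manifolds were classified by Chen, Tang and Zhu \cite{CTZ}, completing work of Hamilton.

\begin{theorem}\label{CTZ}
A closed four-manifold with positive isotropic curvature is diffeomorphic to a connected sum of copies of $\mathbb{S}^4$, $\mathbb{RP}^4$ and compact free isometric quotients of $\mathbb{S}^3\times\mathbb{R}$.
\end{theorem}

The next result is due to Gursky and LeBrun \cite{GL}.

\begin{theorem}\label{GL}
Let $(M^4,g)$ be closed, oriented and Einstein, with $R>0$ and $W^+\not\equiv0$. Then $\int\|W^+\|^2dv\geq\frac1{24}\int R^2dv$, with equality if and only if $\nabla W^+\equiv0$.
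\end{theorem}

We also need the M\"obius version of Bonnet's uniqueness theorem; see \cite{Wa}. Here $h$ is the round metric and $A^\circ$ is the trace-free shape operator.

\begin{theorem}\label{Bonnet}
Let $(M^n,g)$ be connected with $n\geq3$. Let $\iota_1,\iota_2:M\to\mathbb{S}^{n+1}$ be two-sided immersions without umbilic points, such that $\iota_j^*h=e^{2w_j}g$ and $e^{w_1}A_1^\circ=e^{w_2}A_2^\circ$. Then $\iota_1$ and $\iota_2$ differ by a M\"obius transformation.
\end{theorem}

For symmetric two-tensors $U$ and $Z$, with trace-free parts $U^\circ$ and $Z^\circ$, let
\begin{equation}\label{polar}
\sigma_2(U,Z)=\frac12\left(\tr U\tr Z-\langle U,Z\rangle\right)=\frac38\tr U\tr Z-\frac12\langle U^\circ,Z^\circ\rangle
\end{equation}
be the polarization of $\sigma_2$. The first lemma is standard.

\begin{lemma}\label{Lorentz}
Suppose $\tr U>0$ and $\sigma_2(U)>0$. Then
\begin{equation}\label{reverse}
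\sigma_2(U)\,\sigma_2(Z)\leq\sigma_2(U,Z)^2\quad\text{for all }Z,
\end{equation}
and the tensors $(\tr U)g-U$ and $U+\frac12(\tr U)g$ are positive definite.
\end{lemma}

\begin{proof}
By \eqref{polar}, the form $\sigma_2$ has signature $(1,9)$. It is therefore negative definite on the $\sigma_2$-orthogonal complement of $U$, which gives \eqref{reverse}. Next, $\sigma_2(U)>0$ means $|U^\circ|^2<\frac34(\tr U)^2$. Each eigenvalue of $U^\circ$ has absolute value at most $\frac{\sqrt3}{2}|U^\circ|<\frac34\tr U$. Hence the eigenvalues of $U$ lie strictly between $-\frac12\tr U$ and $\tr U$.
\end{proof}

Now let $e_1,\dots,e_4$ be an orthonormal frame at a point, and let $K_{ij}$ be the sectional curvature of the plane $e_i\wedge e_j$. Put
\begin{align*}
x_1&=K_{12}+K_{34}, & x_2&=K_{13}+K_{24}, & x_3&=K_{14}+K_{23},\\
y_1&=K_{12}-K_{34}, & y_2&=K_{13}-K_{24}, & y_3&=K_{14}-K_{23},
\end{align*}
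and $X=x_1+x_2+x_3=R/2$. The diagonal entries of $E$ are
\[
\tfrac12(y_1+y_2+y_3),\quad\tfrac12(y_1-y_2-y_3),\quad\tfrac12(-y_1+y_2-y_3),\quad\tfrac12(-y_1-y_2+y_3).
\]
For both planes $e_i\wedge e_j$ occurring in $x_a$ we have
\begin{equation}\label{Wdiag}
W_{ijij}=K_{ij}-P_{ii}-P_{jj}=\frac{x_a}{2}-\frac{X}{6}.
\end{equation}
Discarding the off-diagonal entries of $E$ and $W$, we obtain
\begin{equation}\label{diag}
\sigma_2(P)\leq\frac{X^2}{24}-\frac18\sum_ay_a^2,\qquad\|W\|^2\geq\frac12\sum_ax_a^2-\frac{X^2}{6}.
\end{equation}

\begin{lemma}\label{Gauss}
Let $g$ be the metric induced on a hypersurface of a $5$-manifold of nonnegative sectional curvature. At every point where $R<0$,
\[
\sigma_2(P)\leq\frac1{32}\|W\|^2.
\]
\end{lemma}

\begin{proof}
Take the $e_i$ to be principal directions, with principal curvatures $\kappa_i$. The Gauss equation gives $K_{ij}\geq\kappa_i\kappa_j$, and by assumption $X<0$.

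Suppose first that three of the $\kappa_i$, say $\kappa_2,\kappa_3,\kappa_4$, are all nonnegative or all nonpositive. Then $K_{23},K_{24},K_{34}\geq0$, so $y_a\leq x_a$ for each $a$. Thus $\sum y_a\leq X<0$, and so $X^2\leq3\sum y_a^2$. By \eqref{diag}, $\sigma_2(P)\leq0$.

In the remaining case we may assume $\kappa_1,\kappa_2>0>\kappa_3,\kappa_4$. By \eqref{diag},
\[
\|W\|^2-32\,\sigma_2(P)\geq\frac12\Big(\sum_ax_a^2+8\sum_ay_a^2-3X^2\Big),
\]
and we must show that the right-hand side is nonnegative. Note that
\[
x_1\geq\kappa_1\kappa_2+\kappa_3\kappa_4\geq2\sqrt{\kappa_1\kappa_2\kappa_3\kappa_4}>0.
\]
If $x_2<0$, then
\[
x_2^2-y_2^2=4K_{13}K_{24}\leq4\kappa_1\kappa_2\kappa_3\kappa_4\leq x_1^2.
\]
Indeed, either $K_{13}K_{24}\leq0$, or else $\kappa_1\kappa_3\leq K_{13}<0$ and $\kappa_2\kappa_4\leq K_{24}<0$. The same argument applies to $x_3$. Writing $t_+=\max(t,0)$, we conclude that
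\[
x_a^2+8y_a^2\geq G(-x_a)\quad(a=2,3),\qquad\text{where }G(t)=t^2+8\left(t_+^2-x_1^2\right)_+.
\]
Let $z=-\frac12(x_2+x_3)$, so that $X=x_1-2z$ and $z>x_1/2$. Since $G$ is convex,
\begin{align*}
\sum_ax_a^2+8\sum_ay_a^2-3X^2&\geq x_1^2+2G(z)-3(2z-x_1)^2\\
&=16\left(z^2-x_1^2\right)_+-2(5z-x_1)(z-x_1).
\end{align*}
For $x_1/2<z\leq x_1$ this equals $2(5z-x_1)(x_1-z)\geq0$. For $z>x_1$ it equals $6(z+3x_1)(z-x_1)>0$.
\end{proof}

\section{Anisotropic Modified Yamabe Metric}

Nothing in this section involves an immersion. For a smooth function $V$, consider the modified conformal Laplacian
\[
\mathcal{L}_V=-6\Delta+R-V.
\]
If $u>0$ is its first eigenfunction, with eigenvalue $\lambda_1(\mathcal{L}_V)$, then $\tilde g=u^2g$ satisfies
\begin{equation}\label{modified}
R_{\tilde g}-u^{-2}V=\lambda_1(\mathcal{L}_V)\,u^{-2}.
\end{equation}
With $V=2\sqrt6\,\|W^+\|$, this is the eigenvalue form of the modified Yamabe metric used in \cite{Gur00}, \cite{CGZ} and \cite{Zh}. We shall deform \eqref{modified} through a family of equations adapted to the Ricci tensor of $g$.

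The Schouten tensor of $e^{2\phi}g$ is
\[
P_\phi=P-\nabla^2\phi+d\phi\otimes d\phi-\frac12|d\phi|^2g.
\]
All traces, norms and volume elements below are those of $g$. With this convention, the conformal invariance of the total $\sigma_2$-curvature reads
\begin{equation}\label{invariance}
\int\sigma_2(P_\phi)\,dv=\int\sigma_2(P)\,dv.
\end{equation}

Fix a smooth function $\psi>0$. For $0\leq s\leq1$, define
\[
\rho_s=\Big(\psi^2+\frac{s^2}{8}|E|^2\Big)^{1/2},\qquad U_s=\frac{\rho_s}{\sqrt6}\,g-\frac s2E.
\]
Then $\tr U_s>0$, and \eqref{polar} gives
\begin{equation}\label{Us}
\sigma_2(U_s)=\psi^2,\qquad\sigma_2(U_s,P)=\frac{\rho_sR}{4\sqrt6}+\frac s8|E|^2.
\end{equation}
We look for a function $\phi$ and a constant $c$ such that
\begin{equation}\label{equation}
\sigma_2(U_s,P_\phi)=(1-2s)\psi^2+c\,\psi,\qquad\int\phi\,dv=0.
\end{equation}
Set
\[
T_s=(\tr U_s)g-U_s,\qquad S_s=U_s+\tfrac12(\tr U_s)g,\qquad F_s=2\sigma_2(U_s,P)-2(1-2s)\psi^2.
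\]
Since $2\sigma_2(U_s,Z)=\langle T_s,Z\rangle$, the first equation in \eqref{equation} is equivalent to
\begin{equation}\label{PDE}
T_s^{ij}\nabla_i\nabla_j\phi+S_s^{ij}\nabla_i\phi\nabla_j\phi=F_s-2c\,\psi.
\end{equation}
By Lemma \ref{Lorentz} and compactness, there is $\mu>0$ with $T_s\geq\mu g$ and $S_s\geq\mu g$ for all $s\in[0,1]$.

\begin{lemma}\label{existence}
For each $s\in[0,1]$, problem \eqref{equation} has a smooth solution $(\phi,c)$. The constant $c=c(s)$ is unique, depends continuously on $s$, and satisfies
\begin{equation}\label{cbound}
\min_M\frac{F_s}{2\psi}\leq c(s)\leq\max_M\frac{F_s}{2\psi}.
\end{equation}
Moreover, $4\sqrt6\,c(0)=\lambda_1(\mathcal{L}_V)$ for $V=4\sqrt6\,\psi$.
\end{lemma}

\begin{proof}
Evaluating \eqref{PDE} at a maximum and at a minimum of $\phi$ gives \eqref{cbound}. If $(\phi,c)$ and $(\phi',c')$ are two solutions, subtract the equations at a maximum of $\phi-\phi'$. The gradient terms cancel there, so $c\geq c'$. By symmetry, $c=c'$.

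For existence we use the continuity method. When $s=0$ and $u=e^\phi$, we have
\[
\sigma_2(U_0,P_\phi)=\frac{\psi}{4\sqrt6}\,u^{-1}(-6\Delta u+Ru).
\]
So \eqref{equation} becomes $\mathcal{L}_Vu=4\sqrt6\,c\,u$ with $V=4\sqrt6\,\psi$. It is solved by a suitably scaled first eigenfunction, which also proves the last assertion.

The linearization of \eqref{PDE} in $(\phi,c)$ is
\[
(\eta,b)\longmapsto T_s^{ij}\nabla_i\nabla_j\eta+2S_s^{ij}\nabla_i\phi\nabla_j\eta+2b\,\psi.
\]
As a map from $\{\eta\in C^{2,\alpha}:\int\eta\,dv=0\}\times\mathbb{R}$ to $C^\alpha$, it is Fredholm of index zero. If $(\eta,b)$ lies in its kernel, then evaluation at a maximum and a minimum of $\eta$ gives $b=0$. The strong maximum principle then gives $\eta=0$. Hence the linearization is invertible. By the implicit function theorem, the set of $s$ for which a solution exists is open, and $c(s)$ is continuous on it. Solutions of class $C^{2,\alpha}$ are smooth by elliptic regularity.

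To see that this set is closed, we bound $d\phi$. Below, $C$ denotes constants depending only on $g$ and $\psi$. Note that $|c|\leq C$ by \eqref{cbound}. Let $p$ be a maximum point of $Q=\frac12|d\phi|^2$, and denote covariant derivatives by subscripts in an orthonormal frame. At $p$, the Ricci identity gives
\[
0\geq T_s^{ij}Q_{ij}\geq\mu|\nabla^2\phi|^2+\phi_kT_s^{ij}\nabla_k\phi_{ij}-C|d\phi|^2.
\]
Differentiating \eqref{PDE} gives
\begin{align*}
\phi_kT_s^{ij}\nabla_k\phi_{ij}={}&-\phi_k(\nabla_kT_s^{ij})\phi_{ij}-\phi_k(\nabla_kS_s^{ij})\phi_i\phi_j\\
&-2S_s^{ij}\phi_iQ_j+\phi_k\nabla_k(F_s-2c\psi).
\end{align*}
Since $dQ=0$ at $p$, Young's inequality yields
\[
|\nabla^2\phi|^2\leq C(1+|d\phi|^3)\quad\text{at }p.
\]
On the other hand, \eqref{PDE} and $S_s\geq\mu g$ give $|d\phi|^2\leq C(1+|\nabla^2\phi|)$. Therefore $|d\phi|^4\leq C(1+|d\phi|^3)$ at $p$, and so $|d\phi|\leq C$ on $M$.

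As $\phi$ has mean zero, it is bounded too. The $W^{2,p}$ and Schauder estimates for \eqref{PDE} now bound $\phi$ in every $C^k$, uniformly in $s$. Closedness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{proposition}\label{positive}
Let $\psi>0$ be a smooth function such that

(i) $\psi^2>\sigma_2(P)$ at every point where $R<0$, and

(ii) $\int\psi^2dv<\int\sigma_2(P)\,dv$.

\noindent Then $\lambda_1(\mathcal{L}_V)>0$ for $V=4\sqrt6\,\psi$. In particular, $Y(M,[g])>0$.
\end{proposition}

\begin{proof}
We first show that $c(s)$ never vanishes. If $c(s)=0$, then \eqref{reverse}, \eqref{Us} and \eqref{equation} give
\[
\psi^2\,\sigma_2(P_\phi)\leq(1-2s)^2\psi^4\leq\psi^4.
\]
Thus $\sigma_2(P_\phi)\leq\psi^2$ everywhere. In view of \eqref{invariance}, this contradicts (ii).

Next we determine the sign of $c(1)$. By \eqref{Us},
\[
\frac12F_1=\frac{\rho_1R}{4\sqrt6}+\frac18|E|^2+\psi^2=\rho_1\Big(\rho_1+\frac{R}{4\sqrt6}\Big).
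\]
This is positive where $R\geq0$. Where $R<0$, hypothesis (i) and \eqref{sigma} say that $\rho_1^2>R^2/96$, so it is positive there as well. Hence $c(1)>0$ by \eqref{cbound}.

By continuity $c(0)>0$, that is, $\lambda_1(\mathcal{L}_V)>0$. Since $V>0$, the conformal Laplacian $-6\Delta+R$ is positive, and therefore $Y(M,[g])>0$.
\end{proof}

We can now prove the inequality announced in the introduction.

\begin{theorem}\label{Morse}
Let $(M^4,g)$ be closed and connected with $Y(M,[g])\leq0$, and let $M^-=\{R<0,\ \sigma_2(P)>0\}$. Then
\[
\int_M\sigma_2(P)\,dv\leq\int_{M^-}\sigma_2(P)\,dv.
\]
\end{theorem}

\begin{proof}
Let $f$ equal $\sigma_2(P)$ on $M^-$ and $0$ elsewhere. This nonnegative function is continuous, because $\sigma_2(P)\leq0$ where $R=0$. Suppose that $\int f\,dv<\int\sigma_2(P)\,dv$. For any $\epsilon>0$ there is a smooth $\psi>0$ with $f<\psi^2<f+\epsilon$. If $\epsilon$ is small, $\psi$ satisfies both hypotheses of Proposition \ref{positive}. Then $Y(M,[g])>0$, a contradiction.
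\end{proof}

\section{Proofs of Main Theorems}

\subsection{Proof of Theorem A}
Suppose $Y(M,[g])\leq0$. By conformal invariance we may take $g=\iota^*h$. Theorem \ref{Morse} and Lemma \ref{Gauss} give
\[
\int_M\sigma_2(P)\,dv\leq\int_{M^-}\sigma_2(P)\,dv\leq\frac1{32}\int_M\|W\|^2\,dv.
\]
Inserting this into \eqref{CGB}, we find $8\pi^2\chi(M)\leq\frac98\int\|W\|^2dv$. This contradicts \eqref{pinchA}. \qed

\subsection{Proof of Theorem B}
Suppose $\int\|W\|^2dv\leq\frac{16}{3}\pi^2\chi(M)$. Since $\chi(M)>0$ and $\frac{16}{3}<\frac{64}{9}$, Theorem A gives $Y(M,[g])>0$. By \eqref{CGB},
\begin{equation}\label{beta8}
\int\sigma_2(P)\,dv\geq\frac23\pi^2\chi(M)>0,\qquad\int\|W\|^2dv\leq8\int\sigma_2(P)\,dv.
\end{equation}
Theorem \ref{Gursky} now shows that $(M,g)$ is conformally equivalent to $(\mathbb{S}^2\times\mathbb{S}^2,g_{prod})$. For this class, which is induced by the Clifford hypersurface, equality holds in \eqref{ineqB}. \qed

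\subsection{Proof of Theorem C}
For a hypersurface of $\mathbb{S}^5$, the Gauss equation shows that the curvature operator is diagonal in the basis $e_i\wedge e_j$ formed from principal directions, with $K_{ij}=1+\kappa_i\kappa_j$. Hence $W$ is diagonal in this basis too. By \eqref{Wdiag}, both $W^+$ and $W^-$ have the eigenvalues $\frac{x_a}{2}-\frac X6$. In particular, as observed in \cite{DT},
\begin{equation}\label{halves}
\|W^+\|^2=\|W^-\|^2=\frac12\|W\|^2.
\end{equation}

The equality case rests on a rigidity lemma, whose proof adapts Hilbert's argument for surfaces of constant curvature.

\begin{lemma}\label{rigid}
Every conformal immersion $\iota:(\mathbb{S}^2\times\mathbb{S}^2,g_{prod})\to\mathbb{S}^5$ is the Clifford embedding followed by a M\"obius transformation.
\end{lemma}

\begin{proof}
Write $g=g_{prod}$ and $\iota^*h=e^{2w}g$, and let $\nabla$ be the connection of $g$. Let $D_1,D_2$ be the parallel distributions tangent to the factors. Choose a unit normal, let $A$ be the shape operator, and let $k_i=e^w\kappa_i$ be the eigenvalues of $e^wA$.

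The Weyl operator of $g$ is $e^{2w}$ times that of $\iota^*h$. It has eigenvalue $\frac23$ on $\Lambda^2D_1\oplus\Lambda^2D_2$ and $-\frac13$ on the orthogonal complement. The only decomposable elements of $\Lambda^2D_1\oplus\Lambda^2D_2$ are those of the two summands. Since the $e_i\wedge e_j$ form an eigenbasis, after relabelling $e_1,e_2$ span $D_1$ and $e_3,e_4$ span $D_2$. Comparing eigenvalues by means of \eqref{Wdiag}, we get
\begin{equation}\label{relations}
(k_1-k_2)(k_3-k_4)=0,\qquad(k_1-k_4)(k_2-k_3)=2.
\end{equation}

We claim that the continuous function $m=|k_1-k_2|+|k_3-k_4|$ vanishes identically. If not, it has a positive maximum at some point $p$. Exchanging the factors if necessary, we may assume $k_3\neq k_4$ near $p$. Then $k_1=k_2=:k$ near $p$, and $k$ is smooth there. The tensor $B=e^wA-kI$ vanishes on $D_1$, and its eigenvalues $b_3,b_4$ on $D_2$ satisfy $b_3b_4=2$.

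Rewritten in terms of $\nabla$, the Codazzi equation for $A$ becomes
\[
(\nabla_\xi B)\zeta-(\nabla_\zeta B)\xi=\theta(\xi)\zeta-\theta(\zeta)\xi,\qquad\theta=e^w\,dw\circ A-dk.
\]
The left-hand side lies in $D_2$, because $B$ takes values in the parallel distribution $D_2$. Given $\xi$, choose a unit vector $\zeta\in D_1$ orthogonal to $\xi$. Taking the inner product with $\zeta$ gives $\theta(\xi)=0$. Thus $B$ is a Codazzi tensor for $g$ near $p$.

After changing the normal and relabelling, we have $b_3>b_4>0$ and $m=b_3-2/b_3$. So at $p$ the function $b_3$ has a local maximum, and $b_4$ has a local minimum. Extend the $g$-unit eigenvectors $e_3,e_4$ by parallel transport along geodesics from $p$. They remain in $D_2$, so $B_{33}\leq b_3$ and $B_{44}\geq b_4$, with equality at $p$. Hence, at $p$,
\[
\nabla_4\nabla_4B_{33}\leq0\leq\nabla_3\nabla_3B_{44}.
\]
But the plane $D_2$ has curvature $1$, so the Codazzi equation and the Ricci identity give
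\[
\nabla_4\nabla_4B_{33}-\nabla_3\nabla_3B_{44}=b_3-b_4>0.
\]
This contradiction proves the claim.

Now \eqref{relations} gives $(k_1-k_3)^2=2$. For a suitable choice of normal, $e^wA^\circ$ therefore equals $1/\sqrt2$ on $D_1$ and $-1/\sqrt2$ on $D_2$. The same is true of the Clifford embedding, so the lemma follows from Theorem \ref{Bonnet}.
\end{proof}

Assume now \eqref{pinchC}. As in the proof of Theorem B, we have $Y=Y(M,[g])>0$, and \eqref{beta8} holds. Let $g$ be a Yamabe metric of unit volume in the induced conformal class, so that $R=Y$. By \eqref{halves}, \eqref{beta8} and \eqref{sigma},
\begin{equation}\label{chain}
\int\|W^\pm\|^2dv\leq4\int\sigma_2(P)\,dv=\frac{Y^2}{24}-\frac12\int|E|^2dv\leq\frac{Y^2}{24}.
\end{equation}

Suppose first that $\int\|W^+\|^2dv<Y^2/24$. Choose a smooth function $V>2\sqrt6\,\|W^+\|$ with $\|V\|_{L^2}<Y$. By \eqref{Yamabe} and H\"older's inequality,
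\[
\int u\,\mathcal{L}_Vu\,dv\geq\left(Y-\|V\|_{L^2}\right)\|u\|_{L^4}^2,
\]
so $\lambda_1(\mathcal{L}_V)>0$. By \eqref{modified} and \eqref{halves}, the corresponding conformal metric satisfies $R>2\sqrt6\,\|W^\pm\|$ for both signs, and so has positive isotropic curvature.

We apply Theorem \ref{CTZ}. Since $M$ is orientable, there is no summand $\mathbb{RP}^4$. If there are $\ell$ summands covered by $\mathbb{S}^3\times\mathbb{R}$, then $\chi(M)=2-2\ell$. As $\chi(M)>0$, we have $\ell=0$, and $M$ is diffeomorphic to $\mathbb{S}^4$.

Otherwise, equality holds throughout \eqref{chain}. Then $g$ is Einstein and
\[
\int\|W^\pm\|^2dv=\frac1{24}\int R^2dv>0.
\]
Theorem \ref{GL}, applied to both orientations, gives $\nabla W\equiv0$. Thus $g$ is locally symmetric and Einstein, with $R>0$ and with $W^+$ and $W^-$ both nonzero. Its universal cover is therefore homothetic to $(\mathbb{S}^2\times\mathbb{S}^2,g_{prod})$.

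By Lemma \ref{rigid}, the composition of $\iota$ with the covering map is a M\"obius transform of the Clifford embedding. In particular this composition is injective. So the covering is trivial, and $\iota$ is as claimed. \qed

\begin{remark}\label{negative}
Every closed hypersurface of $\mathbb{R}^5$ can be changed near one point so that $Y<0$. Hence Theorem B is not contained in Theorem \ref{Gursky}, even for embeddings of $\mathbb{S}^2\times\mathbb{S}^2$ in $\mathbb{R}^5$.

To see this, let $\Sigma\subset\mathbb{R}^3$ be the graph of a compactly supported function whose Gauss curvature $K$ is not identically zero. Then $\int_\Sigma K=0$. Let $\eta$ be a logarithmic cutoff equal to $1$ on the support of $K$, and put $u=\eta-\epsilon K$. Then
\[
\int_\Sigma\left(6|du|^2+2Ku^2\right)=6\int_\Sigma|d\eta|^2-4\epsilon\int_\Sigma K^2+O(\epsilon^2),
\]
which is negative for suitable $\epsilon$ and $\eta$. Multiplying $u$ by a slowly varying cutoff on $\mathbb{R}^2$ gives a compactly supported function on $\Sigma\times\mathbb{R}^2\subset\mathbb{R}^5$ with negative Yamabe quotient. A neighbourhood of its support is part of a compactly supported graph over $\mathbb{R}^4$. A small copy of this graph can be inserted into any hypersurface that has been flattened near a point.
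\end{remark}

\begin{remark}
The sign of the ambient curvature matters. A closed hyperbolic four-manifold $(M,g)$ has $W\equiv0$, $\chi>0$ and $Y<0$, and it is a hypersurface of the hyperbolic manifold $(\mathbb{R}\times M,\,dt^2+\cosh^2t\;g)$.

The codimension matters too, at least for our proof. In $\mathbb{R}^6$, the shape operators $\mathrm{diag}(-4,1,1,1)$ and $\mathrm{diag}(1,-4,1,1)$ produce $W=0$ and $P=\mathrm{diag}(-4,-4,1,1)$. Here $R<0$ and $\sigma_2(P)=1$, so Lemma \ref{Gauss} fails in codimension two with any constant.
\end{remark}

\begin{remark}
The constant $\frac{16}{3}$ in Theorems B and C is attained. The constant $\frac1{32}$ in Lemma \ref{Gauss} is attained at a point of a hypersurface of $\mathbb{R}^5$ with principal curvatures $(1,1,-1,-1)$. We do not know whether the resulting constant $\frac{64}{9}$ in Theorem A is optimal.
\end{remark}

\end{document}
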